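\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\ot}{\otimes}
\newcommand{\ru}{\rightharpoonup}
\newcommand{\lu}{\leftharpoonup}
\newcommand{\eL}{\varepsilon_L}
\newcommand{\eR}{\varepsilon_R}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{\bf A short proof of the Frobenius theorem for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of B\"ohm, a finitely generated projective Hopf algebroid is a
Frobenius extension of its base algebra exactly when it has a non-degenerate
integral, and exactly when the integrals on it form a free module of rank one.
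We give a short proof from the axioms, without Hopf modules. It rests on one
tensor, whose properties follow from its uniqueness. The proof also shows that
the first equivalence needs no finiteness hypothesis. The same tensor gives
B\"ohm's criterion for the quasi-Frobenius property.
\end{abstract}

\section{Introduction}

The link between integrals and Frobenius algebras goes back to two results on
Hopf algebras.

-- A Hopf algebra which is free of finite rank over a principal ideal domain
has a non-degenerate integral and a bijective antipode (Larson and Sweedler
\cite{LS}).

-- A finitely generated projective Hopf algebra over a commutative ring is a
Frobenius algebra if and only if some integral on it is a Frobenius functional
(Pareigis \cite{Par}).

B\"ohm and Szlach\'anyi showed that a non-degenerate integral in a Hopf
algebroid with bijective antipode makes all four source and target maps
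Frobenius extensions \cite[Theorem 5.5]{BSz}. The full characterization, by
sixteen equivalent conditions, is B\"ohm's Frobenius theorem
\cite[Theorem 4.7 and Corollary 4.8]{B}. It is the subject of this paper.

The proof in \cite{B} establishes a Fundamental Theorem for Hopf modules,
constructs two Hopf module structures on the dual, determines their
coinvariants, and uses a separate criterion for the antipode to be bijective.
Chemla's treatment of one-sided Hopf bialgebroids \cite{Ch} is also built on
the Fundamental Theorem, together with the duality theory of bialgebroids. For
finite dimensional Hopf algebras, Kuperberg \cite{Ku} and Van Daele \cite{VD}
obtained integrals without Hopf modules; see also \cite{KR}. Our proof is in
their spirit.

Let $A$ be the total algebra, $R$ the right base algebra and $A^*$ the dual of
the right $R$-module $A$. The argument has three steps.
\begin{itemize}
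\item If $A$ is finitely generated and projective as a left $R$-module, there
is a unique tensor $z=\sum_j x_j\ot\lambda_j\in A\ot_RA^*$ with
$\sum_j(\varphi\ru x_j)\cdot\lambda_j=\varphi$ for all $\varphi\in A^*$.
\item Uniqueness forces $z$ to be invariant in its first factor, and to have
integrals in its second factor.
\item If $R\subseteq A$ is Frobenius, or if the integrals on $A$ are free of
rank one, then $z$ is a simple tensor $\ell\ot\lambda$. Its factors are a
non-degenerate integral and a Frobenius functional.
\end{itemize}
We need no Hopf modules, no algebra or bialgebroid structure on the duals, and
no anti-comultiplicativity of the antipode. The only outside facts used for
the Frobenius theorem are the elementary ones on Frobenius systems, stated in
Section \ref{frob}. The result, Theorem \ref{main}, is slightly stronger than
in \cite{B}: in an arbitrary Hopf algebroid, one Frobenius extension among the
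four, or one half of the non-degeneracy condition, implies everything else.

Several ingredients are borrowed. The Galois map is Schauenburg's \cite{Sch},
and Lemma \ref{galois} collects known facts \cite{BSz,B}, which we prove
again. The tensor $z$ occurs in \cite{B} as $\alpha_L^{-1}(\pi_R)$, where it is
an output of the Fundamental Theorem. The Frobenius system attached to a
non-degenerate integral is that of \cite{BSz,B}, and the integral attached to
a Frobenius system is the classical norm (see \cite{KS}). Our contribution is
the direct treatment of $z$ and the deduction of the theorem from it.

Section \ref{int} contains the axioms and two lemmas. The tensor $z$ is
constructed in Section \ref{tensor}, and the theorem is proved in Section
\ref{frob}. Section \ref{qf}, which is not needed for it, treats the separable
and quasi-Frobenius properties. All algebras are associative and unital over a
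commutative ring $k$, and \emph{finite} means finitely generated and
projective. References to \cite{B} follow its corrected arXiv version.

\section{Hopf algebroids and their integrals}\label{int}

A Hopf algebroid $\A$ consists of a left bialgebroid
$(A,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid
$(A,R,s_R,t_R,\gamma_R,\pi_R)$ and a $k$-linear antipode $S:A\to A$
\cite[Definition 2.2]{B}. We restate the axioms in a form suited to
computation.

The source and target maps are injective, with $s_L(L)=t_R(R)$ and
$s_R(R)=t_L(L)$. Through $s_L$ and $s_R$ we identify $L$ and $R$ with these
two commuting subalgebras of $A$. Unless we say otherwise, they act on $A$ by
multiplication. The letters $l$ and $r$ denote their elements, and we put
$\bar l=t_L(l)\in R$ and $\bar r=t_R(r)\in L$. The antipode satisfies
\begin{equation}\label{S}
S(\bar l)=l,\qquad S(\bar r)=r,\qquad
S(xay)=S(y)S(a)S(x)\quad\text{for } x,y\in L\cup R,\ a\in A.
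\end{equation}
The coproducts $\gamma_L(a)=a_{(1)}\ot a_{(2)}$ and
$\gamma_R(a)=a^{(1)}\ot a^{(2)}$ take values, respectively, in
\[
A\diamond A=\frac{A\ot_kA}{\langle ra\ot b-a\ot S(r)b\rangle}
\qquad\text{and}\qquad
A\bullet A=\frac{A\ot_kA}{\langle ar\ot b-a\ot b\bar r\rangle}.
\]
They are coassociative and multiplicative, both send $lr$ to $l\ot r$, and
\begin{equation}\label{tak}
a_{(1)}r\ot a_{(2)}=a_{(1)}\ot a_{(2)}S(r),\qquad
ra^{(1)}\ot a^{(2)}=a^{(1)}\ot\bar ra^{(2)}.
\end{equation}
Write $\eL:A\to L$ and $\eR:A\to R$ for the counits, and put
$\eb(a)=\overline{\eL(a)}\in R$. The counits are unital, and
\begin{gather}
\eL(a_{(1)})a_{(2)}=a=\eb(a_{(2)})a_{(1)},\qquad
a^{(1)}\eR(a^{(2)})=a=a^{(2)}\overline{\eR(a^{(1)})},\label{counit}\\
\eL(lra)=l\eL(a)S(r),\qquad \eR(ar\bar r')=r'\eR(a)r,\label{lin}\\
\eL(ab)=\eL(a\eL(b)),\qquad \eR(ab)=\eR(\eR(a)b).\label{char}
\end{gather}
In particular $\eb$ is left $R$-linear and $\eL\circ\eb=\eL$. The remaining
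axioms are
\begin{align}
{a^{(1)}}_{(1)}\ot{a^{(1)}}_{(2)}\ot a^{(2)}
 &=a_{(1)}\ot{a_{(2)}}^{(1)}\ot{a_{(2)}}^{(2)}
 &&\text{in }A\diamond A\bullet A,\label{m1}\\
{a_{(1)}}^{(1)}\ot{a_{(1)}}^{(2)}\ot a_{(2)}
 &=a^{(1)}\ot{a^{(2)}}_{(1)}\ot{a^{(2)}}_{(2)}
 &&\text{in }A\bullet A\diamond A,\label{m2}\\
S(a_{(1)})a_{(2)}=\eR(a),&\qquad a^{(1)}S(a^{(2)})=\eL(a).\label{anti}
\end{align}

An element $m$ of a left $A$-module is \emph{invariant} if $am$ depends on $a$
only through $\eL(a)$. Equivalently, $am=\eL(a)m$ for all $a$, or
$am=\eb(a)m$ for all $a$. The invariants of $A$ itself are the \emph{left
integrals in} $\A$. \emph{Right integrals} are defined symmetrically, using
$\eR$.

By (\ref{S}), the formula $\tau(a)=a^{(1)}\ot S(a^{(2)})$ defines a map
$\tau:A\to A\ot_RA$. We regard $A\ot_RA$ as an $A$-bimodule by outer
multiplication.

\begin{lemma}\label{galois}
1) The map $G:A\ot_RA\to A\diamond A$, $x\ot y\mapsto x_{(1)}\ot x_{(2)}y$, is
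bijective, with inverse $x\ot y\mapsto\tau(x)y$.

2) $S(ab)=S(b)S(a)$ for all $a,b\in A$.

3) If $\ell$ is a left integral and $a\in A$, then $a\tau(\ell)=\tau(\ell)a$
and $S(a)\ell=\eR(a)\ell$.
\end{lemma}

\begin{proof}
\underline{1)}: Both maps are well defined and right $A$-linear. By
(\ref{m1})--(\ref{anti}) and (\ref{counit}),
\[
G(\tau(x))=x_{(1)}\ot\eL(x_{(2)})=x\ot1,\qquad
\tau(x_{(1)})x_{(2)}=x^{(1)}\ot\eR(x^{(2)})=x\ot1.
\]

\underline{2)}: We have $G\big(a^{(1)}\tau(b)S(a^{(2)})\big)
={a^{(1)}}_{(1)}b\ot{a^{(1)}}_{(2)}S(a^{(2)})=ab\ot1$, so
$\tau(ab)=a^{(1)}\tau(b)S(a^{(2)})$. Define $E:A\ot_RA\to A$ by
$E(x\ot y)=\eR(x)y$. Then $E\circ\tau=S$ by (\ref{counit}). Since
$r\tau(b)=\tau(b)r$ by (\ref{tak}), axiom (\ref{char}) gives
$E(x\tau(b))=E(\eR(x)\tau(b))=S(b)\eR(x)$. Hence
$S(ab)=S(b)\eR(a^{(1)})S(a^{(2)})=S(b)S(a)$.

\underline{3)}: First,
$G(a\tau(\ell))=\eb(a_{(1)})\ell\ot a_{(2)}=\ell\ot a=G(\tau(\ell)a)$. Second,
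$S(a)\ell=S(a_{(1)})\eL(a_{(2)})\ell=S(a_{(1)})a_{(2)}\ell=\eR(a)\ell$.
\end{proof}

Let $A^*$ be the set of right $R$-linear maps $A\to R$. For $\varphi\in A^*$
and $a,b\in A$ put
\[
\varphi\lu a=\varphi(a\,-),\qquad a\cdot\varphi=\varphi\lu S(a),\qquad
\varphi\ru b=b^{(2)}\,\overline{\varphi(b^{(1)})}.
\]
By Lemma \ref{galois}, the dot makes $A^*$ a left $A$-module. In an expression
such as $\varphi\ru ab$, the product is formed first. The map $\varphi\ru-$ is
$R$-bilinear. The following rules come from inserting the definition, using
(\ref{tak}) for the last formula in (\ref{scal}), and coassociativity and
(\ref{m2}) for (\ref{col}):
\begin{gather}
\eR(\varphi\ru b)=\varphi(b),\qquad \eR\ru b=b,\qquad
S(\varphi\ru b)=\varphi(b^{(1)})S(b^{(2)}),\label{basic}\\
\varphi\ru ab=a^{(2)}\big((\varphi\lu a^{(1)})\ru b\big),\label{prod}\\
(r\cdot\varphi)\ru b=\varphi\ru S(r)b,\qquad
(l\cdot\varphi)\ru b=l(\varphi\ru b),\label{scal}\\
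\gamma_R(\varphi\ru b)=(\varphi\ru b^{(1)})\ot b^{(2)},\qquad
\gamma_L(\varphi\ru b)=(\varphi\ru b_{(1)})\ot b_{(2)}.\label{col}
\end{gather}
The \emph{left $s$-integrals on} $\A$ are the elements of
\[
I=\{\lambda\in A^*\mid \lambda\ru b=\lambda(b)\text{ for all }b\in A\}.
\]
They are $R$-bilinear maps, since $\lambda\ru-$ is. By (\ref{scal}), $I$ is a
left $R$-submodule of $A^*$. As $\bar l\cdot\lambda=\lambda\lu l$, this is the
right $L$-module structure used in \cite{B}.

\begin{lemma}\label{act}
For $\varphi\in A^*$, $a,b\in A$ and a left integral $\ell$,
\begin{align}
(a\cdot\varphi)\ru b&=a^{(1)}\big(\varphi\ru S(a^{(2)})b\big),\label{adj}\\
(a\cdot\varphi)\ru\ell&=a(\varphi\ru\ell).\label{Flin}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{scal}), the map $H(x\ot y)=(x\cdot\varphi)\ru yb$ is well defined on
$A\diamond A$, and $x\ot y\ot w\mapsto w\big((\varphi\lu S(x)y)\ru c\big)$ is
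well defined on $A\diamond A\bullet A$ for each $c\in A$. Thus (\ref{prod}),
(\ref{m1}) and (\ref{anti}) give
\[
(x_{(1)}\cdot\varphi)\ru x_{(2)}c
=x^{(2)}\big((\varphi\lu\eR(x^{(1)}))\ru c\big)
=x^{(2)}\overline{\eR(x^{(1)})}\,(\varphi\ru c)=x(\varphi\ru c).
\]
So $HG(x\ot y)=x(\varphi\ru yb)$. Evaluating at $\tau(a)=G^{-1}(a\ot1)$ gives
(\ref{adj}). For $b=\ell$, Lemma \ref{galois} 3) turns the right side of
(\ref{adj}) into $a^{(1)}\eR(a^{(2)})(\varphi\ru\ell)=a(\varphi\ru\ell)$.
\end{proof}

\section{The canonical tensor}\label{tensor}

Throughout this section $A$ is a finite left $R$-module, with dual basis
$a=\sum_i\beta_i(a)b_i$. For a left $A$-module $M$, a tensor
$t=\sum_j x_j\ot m_j\in A\ot_RM$ and $\varphi\in A^*$, put
\[
t[\varphi]=\sum_j(\varphi\ru x_j)\,m_j\in M.
\]

\begin{lemma}\label{unique}
1) For any left $A$-module $M$, a tensor $t\in A\ot_RM$ is determined by the
elements $t[\varphi]$, $\varphi\in A^*$.

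2) There is a tensor $z\in A\ot_RA^*$ with $z[\varphi]=\varphi$ for all
$\varphi\in A^*$.
\end{lemma}

\begin{proof}
The maps $f_i(b)=S(\beta_i(b_{(1)}))\,b_{(2)}$ are right $R$-linear, and
$\gamma_R(f_i(b))=f_i(b^{(1)})\ot b^{(2)}$ by (\ref{m1}). So (\ref{counit})
gives $f_i(b)=\varphi_i\ru b$, where $\varphi_i=\eR\circ f_i\in A^*$. By the
dual basis property,
\begin{equation}\label{exp}
\gamma_L(b)=\sum_i b_i\ot(\varphi_i\ru b).
\end{equation}

\underline{1)}: Applying $G^{-1}$ to (\ref{exp}) gives
$b\ot1=\sum_i\tau(b_i)(\varphi_i\ru b)$. Hence
$t=\sum_i b_i^{(1)}\ot S(b_i^{(2)})\,t[\varphi_i]$.

\underline{2)}: Put $z=\sum_i b_i^{(1)}\ot S(b_i^{(2)})\cdot\varphi_i$. By
(\ref{col}) and (\ref{anti}),
$z[\varphi]=\sum_i\eL(\varphi\ru b_i)\cdot\varphi_i$. Then (\ref{scal}),
(\ref{exp}) and (\ref{col}) give
\[
z[\varphi]\ru b=\sum_i\eL(\varphi\ru b_i)(\varphi_i\ru b)
=\eL(\varphi\ru b_{(1)})\,b_{(2)}=\varphi\ru b.
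\]
Applying $\eR$ yields $z[\varphi]=\varphi$.
\end{proof}

The explicit formula for $z$ will not be needed again. Write
$z=\sum_jx_j\ot\lambda_j$, and put
$P(\varphi)=\sum_j\varphi(x_j)\cdot\lambda_j$ for $\varphi\in A^*$.

\begin{prop}\label{z}
1) The tensor $z$ is invariant under left multiplication in the first factor.

2) $P(\varphi)\in I$ for all $\varphi\in A^*$.
\end{prop}

\begin{proof}
\underline{1)}: By (\ref{prod}),
\[
(az)[\varphi]=a^{(2)}\cdot z[\varphi\lu a^{(1)}]
=\varphi\lu a^{(1)}S(a^{(2)})=\varphi\lu\eL(a).
\]
So, by Lemma \ref{unique}, $az$ depends on $a$ only through $\eL(a)$.

\underline{2)}: Fix $b\in A$ and let
$t=\sum_jx_j^{(1)}\ot\big(\lambda_j\ru S(x_j^{(2)})b\big)\in A\ot_RA$. By
(\ref{col}) and (\ref{adj}), $t[\varphi]=z[\varphi]\ru b=\varphi\ru b$. Lemma
\ref{unique} for $M=A$ therefore gives $t=b\ot1$. Apply the map
$x\ot y\mapsto\varphi(x)y$. By (\ref{basic}) and the left $R$-linearity of
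$\lambda_j\ru-$, the result is
\begin{equation}\label{key}
\sum_j\lambda_j\ru S(\varphi\ru x_j)\,b=\varphi(b).
\end{equation}
Now let $M=\End_k(A)$, with action $(a\cdot f)(b)=f(S(a)b)$. It contains $A^*$
as a submodule. For $\mu\in A^*$ write $\hat\mu=(\mu\ru-)\in M$. The map
$\mu\mapsto\hat\mu$ is $R$-linear by (\ref{scal}). Equation (\ref{key}) says
that $\hat z=\sum_jx_j\ot\hat\lambda_j$ satisfies $\hat z[\varphi]=\varphi$.
So $\hat z=z$ in $A\ot_RM$, again by Lemma \ref{unique}. Applying $\varphi$ to
the first factor gives $\widehat{P(\varphi)}=P(\varphi)$, that is,
$P(\varphi)\in I$.
\end{proof}

\section{Frobenius extensions and non-degenerate integrals}\label{frob}

An inclusion of algebras $B\subseteq A$ is a \emph{Frobenius extension} if $A$
is a finite right $B$-module and, for some $B$-bimodule map $\psi:A\to B$, the
map $a\mapsto\psi(a\,-)$ is a bijection from $A$ to $\Hom(A_B,B)$. Such a
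$\psi$ is a \emph{Frobenius functional}. We use the following standard facts
\cite[Chapter 1]{K}. The extension is Frobenius with functional $\psi$ exactly
when some $e=\sum_iu_i\ot v_i\in A\ot_BA$ satisfies
\[
\sum_i\psi(au_i)v_i=a=\sum_iu_i\psi(v_ia)\qquad\text{for all }a\in A.
\]
The pair $(\psi,e)$ is then a \emph{Frobenius system}. In this case $ae=ea$
for all $a$, the algebra $A$ is finite over $B$ on both sides, and
$\beta\mapsto\sum_iu_i\beta(v_i)$ is a bijection $\Hom({}_BA,B)\to A$. The
notion is unchanged on passing to opposite algebras.

For $\ell\in A$, define $F_\ell:A^*\to A$ by $F_\ell(\varphi)=\varphi\ru\ell$.

\begin{prop}\label{core}
For any Hopf algebroid, the following conditions are equivalent.

1) $R\subseteq A$ is a Frobenius extension.

2) $A$ is finite over $R$ on both sides, and the $R$-module $I$ is free of
rank one.

3) $A$ is a finite right $R$-module, and for some $\lambda\in I$ the map
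$A\to A^*$, $a\mapsto\lambda\lu a$, is bijective.

4) $F_\ell$ is bijective for some left integral $\ell$.

\noindent
If they hold, then $S$ is bijective, every $\lambda$ as in 3) is a Frobenius
functional, and $(F_\ell^{-1}(1),\tau(\ell))$ is a Frobenius system for every
$\ell$ as in 4).
\end{prop}

\begin{proof}
Under 1) or 2), the tensor $z$ exists. To deduce 4), it suffices to find a
left integral $\ell$ and $\lambda\in I$ with
\begin{equation}\label{pair}
z=\ell\ot\lambda\qquad\text{and}\qquad\lambda(\ell)=1.
\end{equation}
Indeed, the first equation says that $F_\ell(\varphi)\cdot\lambda=\varphi$ for
all $\varphi$. The second, with (\ref{Flin}), gives
$F_\ell(a\cdot\lambda)=a$ for all $a$.

\smallskip
\underline{$1)\Rightarrow4)$}: Take a Frobenius system
$(\psi,\sum_iu_i\ot v_i)$, and put $\ell=\sum_iu_i\eb(v_i)$ and
$\lambda=P(\psi)\in I$. By (\ref{char}), the element $a\ell=\sum_iu_i\eb(v_ia)$
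depends on $a$ only through $\eL(a)$. So $\ell$ is a left integral. By the
invariance of $z$,
\begin{equation}\label{collapse}
z=\sum_{i,j}u_i\ot\psi(v_ix_j)\cdot\lambda_j
=\sum_{i,j}u_i\ot\psi(\eb(v_i)x_j)\cdot\lambda_j=\ell\ot P(\psi).
\end{equation}
Also $\psi(\ell)=\eb(\sum_i\psi(u_i)v_i)=1$. Evaluate
$\psi=F_\ell(\psi)\cdot\lambda$ at $\ell$. By Lemma \ref{galois} 3) and
(\ref{basic}),
\[
1=\lambda\big(S(\psi\ru\ell)\,\ell\big)=\lambda(\psi(\ell)\ell)=\lambda(\ell).
\]

\underline{$2)\Rightarrow4)$}: Let $\lambda$ be a basis of $I$, and let
$a=\sum_ie_i\xi_i(a)$ be a dual basis of the right $R$-module $A$. Then
$z=\sum_ie_i\ot P(\xi_i)$ with $P(\xi_i)\in R\cdot\lambda$. So
$z=\ell\ot\lambda$ for some $\ell\in A$. The map $x\mapsto x\ot\lambda$ is
injective, because $x\ot\lambda=0$ gives $\xi_i(x)\cdot\lambda=0$ for all $i$.
Hence $\ell$ is a left integral, by the invariance of $z$. Finally
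$\lambda=z[\lambda]=\lambda(\ell)\cdot\lambda$, so $\lambda(\ell)=1$.

\smallskip
\underline{$4)\Rightarrow1),2),3)$}: Put $\lambda=F_\ell^{-1}(1)$. By
(\ref{Flin}),
\begin{equation}\label{Finv}
F_\ell^{-1}(a)=a\cdot\lambda=\lambda\lu S(a).
\end{equation}
The functionals $\lambda(r\,-)$ and $r\lambda(-)$ both have image $\bar r$
under $F_\ell$, so $\lambda$ is $R$-bilinear. By Lemma \ref{galois} 3) and
(\ref{basic}),
\begin{equation}\label{fs1}
\lambda(a\ell^{(1)})S(\ell^{(2)})=\lambda(\ell^{(1)})S(\ell^{(2)})a
=S(\lambda\ru\ell)\,a=a.
\end{equation}
Thus $A$ is a finite left $R$-module, and Section \ref{tensor} applies.
Equation (\ref{Finv}) says that $(\ell\ot\lambda)[\varphi]=\varphi$, so
$z=\ell\ot\lambda$. Since $\lambda(\ell)=\eR(\lambda\ru\ell)=1$, we get
$\lambda=P(\lambda)\in I$. Moreover
$\ell\cdot\lambda=F_\ell^{-1}(\ell)=\eR$, so (\ref{adj}) gives
\begin{equation}\label{fs2}
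\ell^{(1)}\lambda(S(\ell^{(2)})a)=(\ell\cdot\lambda)\ru a=a.
\end{equation}
By (\ref{fs1}) and (\ref{fs2}), $(\lambda,\tau(\ell))$ is a Frobenius system.
This proves 1) and 3). As $F_\ell(I)\subseteq R$ and
$F_\ell^{-1}(R)=R\cdot\lambda\subseteq I$, the element $\lambda$ is a basis of
$I$, which proves 2). In (\ref{Finv}), both $F_\ell^{-1}$ and $\lambda\lu-$
are bijective. Hence so is $S$.

\smallskip
\underline{$3)\Rightarrow1)$}: Elements of $I$ are $R$-bilinear, so $\lambda$
is a Frobenius functional.
\end{proof}

The rest is symmetry. Each index
$\nu\in\{\mathrm a,\mathrm b,\mathrm c,\mathrm d\}$ in the table below
specifies a map $\iota_\nu$, a dual $D_\nu$ of $A$, and an action $*$ of
$D_\nu$ on $A$. The corresponding integrals on $\A$ are the elements of
\[
I_\nu=\{\varphi\in D_\nu\mid\varphi*h=\iota_\nu(\varphi(h))
\text{ for all }h\in A\}.
\]
The last column gives the action of $l$, or of $r$, on $I_\nu$.
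\[
\begin{array}{c|c|l|l|l}
\nu&\iota_\nu&\varphi\in D_\nu&\varphi*h&\text{scalars}\\ \hline
\mathrm a&s_R&\varphi(hs_R(r))=\varphi(h)r
 &h^{(2)}\,t_R(\varphi(h^{(1)}))&\varphi(s_L(l)\,-)\\
\mathrm b&t_R&\varphi(ht_R(r))=r\varphi(h)
 &h^{(1)}\,s_R(\varphi(h^{(2)}))&\varphi(t_L(l)\,-)\\
\mathrm c&s_L&\varphi(s_L(l)h)=l\varphi(h)
 &t_L(\varphi(h_{(2)}))\,h_{(1)}&\varphi(-\,s_R(r))\\
\mathrm d&t_L&\varphi(t_L(l)h)=\varphi(h)l
 &s_L(\varphi(h_{(1)}))\,h_{(2)}&\varphi(-\,t_R(r))
\end{array}
\]
Thus $D_{\mathrm a}=A^*$ and $I_{\mathrm a}=I$. A left integral $\ell$ is
\emph{non-degenerate} if $\varphi\mapsto\varphi*\ell$ is bijective both on
$D_{\mathrm a}$ and on $D_{\mathrm b}$. For right integrals one uses
$D_{\mathrm c}$ and $D_{\mathrm d}$.

\begin{theorem}[Frobenius theorem]\label{main}
For any Hopf algebroid, the following sixteen conditions are equivalent. For
$\nu=\mathrm b,\mathrm d$, conditions 2)--4) include the requirement that $S$
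be bijective.

1.$\nu$) $\iota_\nu$ is a Frobenius extension.

2.$\nu$) $A$ is finite on both sides over the image of $\iota_\nu$, and
$I_\nu$ is free of rank one.

3.$\nu$) The module $A$ whose dual is $D_\nu$ is finite, and for some
$\lambda\in I_\nu$ the map $A\to D_\nu$ given by $h\mapsto\lambda(h\,-)$ (for
$\nu=\mathrm a,\mathrm b$) or by $h\mapsto\lambda(-\,h)$ (for
$\nu=\mathrm c,\mathrm d$) is bijective.

4.$\nu$) For some left integral $\ell$ (for $\nu=\mathrm a,\mathrm b$) or right
integral $\ell$ (for $\nu=\mathrm c,\mathrm d$), the map $D_\nu\to A$,
$\varphi\mapsto\varphi*\ell$, is bijective.

\noindent
Every $\lambda$ as in 3.$\nu$) is a Frobenius functional for $\iota_\nu$, and
every $\ell$ as in 4.a) or 4.c) is non-degenerate. So the conditions are also
equivalent to the existence of a non-degenerate left integral, and to that of
a non-degenerate right integral.
\end{theorem}

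\begin{proof}
The axioms are preserved if we reverse the product and both coproducts and
exchange the two bialgebroids. Call the result $\A^{op}_{cop}$. If $S$ is
bijective, they are also preserved if we reverse the coproducts, exchange each
source map with its target map, and replace $S$ by $S^{-1}$. Call this
$\A_{cop}$. (Its antipode axioms become (\ref{anti}) on applying the
anti-automorphism $S$.) Rows c, b and d of the table are row a for
$\A^{op}_{cop}$, $\A_{cop}$ and $(\A^{op}_{cop})_{cop}$, respectively.

By Proposition \ref{core}, conditions 1.a)--4.a) are equivalent and make $S$
bijective, and the same holds for 1.c)--4.c). Conditions 1.a) and 1.d) both
say that $R\subseteq A$ is Frobenius, while 1.b) and 1.c) both say that
$L\subseteq A$ is. So each of the sixteen conditions makes $S$ bijective, and
we may assume that it is. Then Proposition \ref{core} applies to all four
rows. Also $S$ is an anti-automorphism carrying $R$ onto $L$, so
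1.a)$\Leftrightarrow$1.c). This proves the equivalences and the claim about
$\lambda$.

Let $\ell$ be as in 4.a). The elements of $D_{\mathrm b}$ are the maps
$\beta\circ S$ with $\beta\in\Hom({}_RA,R)$, and
$(\beta\circ S)*\ell=\ell^{(1)}\beta(S(\ell^{(2)}))$. This is a bijective
function of $\beta$, because $\tau(\ell)$ belongs to a Frobenius system. So
$\ell$ is non-degenerate. The case of 4.c) follows on passing to
$\A^{op}_{cop}$.
\end{proof}

When $A$ is finite over $L$ and $R$ on both sides, the finiteness clauses in
2) and 3) hold automatically, and we obtain \cite[Theorem 4.7]{B}. Conditions
1) and 3), together with the last sentence of the theorem, give
\cite[Corollary 4.8]{B}.

\section{The separable and quasi-Frobenius properties}\label{qf}

Two other criteria from \cite{B} now take only a few lines. The first is the
Maschke theorem \cite[Theorem 3.1]{B}, and our argument for it is essentially
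the original one. An extension $B\subseteq A$ is left (right)
\emph{semi-simple} if every $B$-split epimorphism of left (right) $A$-modules
splits. Separable extensions are left and right semi-simple
\cite[Proposition 2.6]{HS}. We let $A$ act on $L$ by $a\cdot l=\eL(al)$, and
symmetrically on $R$.

\begin{theorem}
The following conditions are equivalent, where $B$ may be either $L$ or $R$.

1) $B\subseteq A$ is separable.

2) $B\subseteq A$ is left semi-simple.

3) $\eL:A\to L$ splits as a map of left $A$-modules.

4) Some left integral $\ell$ has $\eL(\ell)=1$.

\noindent
They are also equivalent to the right-handed versions of 2)--4).
\end{theorem}

\begin{proof}
We have recalled $1)\Rightarrow2)$. The map $\eL$ is split over $L$ by the
inclusion and over $R$ by $l\mapsto\bar l$, so $2)\Rightarrow3)$. An
$A$-linear section sends $1$ to an integral as in 4). For such an integral,
$\tau(\ell)$ is a separability element for $R\subseteq A$, by Lemma
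\ref{galois} 3) and (\ref{anti}). The same chain for $\A^{op}_{cop}$ runs from
1), through the right-handed conditions, to the separability of
$L\subseteq A$.
\end{proof}

The second criterion is the equivalence of conditions 1.a), 1.c) and 1.d) in
\cite[Theorem 5.2]{B}. Let $A$ be finite over $R$ on both sides. The extension
$R\subseteq A$ is \emph{left quasi-Frobenius} if the $A$-$R$ bimodule $A$ is a
direct summand of a finite sum of copies of $\Hom({}_RA,R)$. The bimodule maps
in one direction are $a\mapsto\psi(-\,a)$, with $\psi$ an $R$-bimodule map. In
the other direction they are $\beta\mapsto\sum u\beta(v)$, with
$\sum u\ot v\in A\ot_RA$ commuting with $A$. So the condition asks for finitely
many such $\psi_p$ and $\sum_iu_{pi}\ot v_{pi}$ with
$\sum_{p,i}u_{pi}\psi_p(v_{pi})=1$ (compare \cite[Lemma 5.1]{B}).

\begin{theorem}
If $A$ is finite over $R$ on both sides, the following conditions are
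equivalent.

1) $R\subseteq A$ is left quasi-Frobenius.

2) $z=\sum_p\ell_p\ot\mu_p$ with left integrals $\ell_p$ and $\mu_p\in I$.

3) The $R$-module $I$ is finitely generated and projective.

4) The $R$-module $I$ is flat.
\end{theorem}

\begin{proof}
\underline{$1)\Rightarrow2)$}: We have $a=\sum_{p,i}u_{pi}\psi_p(v_{pi}a)$ for
all $a$. The computation (\ref{collapse}) then gives
$z=\sum_p\ell_p\ot P(\psi_p)$, with the left integrals
$\ell_p=\sum_iu_{pi}\eb(v_{pi})$.

\underline{$2)\Rightarrow1)$}: Use the pairs $(\mu_p,\tau(\ell_p))$. By
(\ref{adj}), $\sum_p\ell_p^{(1)}\mu_p(S(\ell_p^{(2)}))=z[\eR]\ru1=1$.

\underline{$2)\Rightarrow3)$}: For $\mu\in I$ we have
$\mu=z[\mu]=\sum_p\mu(\ell_p)\cdot\mu_p$. Each map $\mu\mapsto\mu(\ell_p)$ is
$R$-linear by (\ref{Flin}), so this is a dual basis.

\underline{$3)\Rightarrow4)$} is standard.

\underline{$4)\Rightarrow2)$}: A dual basis of the right $R$-module $A$ shows,
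as in Proposition \ref{core}, that $z$ lies in
$A\ot_RI\subseteq A\ot_RA^*$. The left integrals form the kernel of the right
$R$-linear map $\theta:A\to A^n$, $x\mapsto((b_i-\eb(b_i))x)_i$, where
$b_1,\dots,b_n$ generate the left $R$-module $A$. By invariance,
$\theta\ot I$ kills $z$. Flatness gives $z\in\ker\theta\ot_RI$.
\end{proof}

\end{document}
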